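\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\rel}[1]{\langle #1\rangle}
\newcommand{\Lat}[1]{\mathcal{L}_{(#1)}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\MU}{\mathsf{MU}^k_{01}}
\newcommand{\Zero}{\mathsf{C}_0}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rk}{\mathcal{R}_k}
\newcommand{\UMT}{\mathsf{U}^k_{\mathcal{M},\Theta}}
\DeclareMathOperator{\Inv}{Inv}

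\begin{document}
\title{Near-unanimity-closed minions on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clonoids from an arbitrary clone on a finite set to the clone of monotone idempotent $1$-separating Boolean functions of rank $k \leq \infty$ are classified by monoids of binary relations and order ideals.
When the source is a clone of projections and $2 \leq k < \infty$, the logarithm of their number is determined asymptotically.
For near-unanimity target clones on arbitrary finite sets, we find the growth rate of the number of clonoids.
We also answer a question of Sparks on when this number is finite.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{minion} is a class of finitary functions from a set $A$ to a set $B$ within which one may permute arguments, identify them, and add fictitious ones.
If one may also substitute operations of a clone $C_1$ on $A$ for the arguments and apply operations of a clone $C_2$ on $B$ to the values, then the class is a \emph{$(C_1,C_2)$-clonoid}.
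We refer to $C_1$ and $C_2$ as the \emph{source} and the \emph{target}, and we write $\Lat{C_1,C_2}$ for the lattice formed by these clonoids.

The Galois theory of such classes goes back to Pippenger~\cite{Pippenger} and to Couceiro and Foldes~\cite{CF}.
They have since been applied to equational classes by Aichinger and Mayr~\cite{AM} and to promise constraint satisfaction by Barto et al.~\cite{BBKO}.
Much of the work on the lattices $\Lat{C_1,C_2}$ concerns either modules (see Mayr and Wynne~\cite{MW} and Fioravanti, Kompatscher, and Rossi~\cite{FKR}) or Boolean functions.

Our starting point is a finiteness theorem.
Let $\J_A$ be the clone of projections on $A$.
An operation of arity at least $3$ is a \emph{near-unanimity operation} if it returns $x$ whenever all of its arguments, with at most one exception, equal $x$.

\begin{theorem}[{Sparks~\cite[Theorems~1.3 and~2.1]{Sparks}}]
\label{thm:Sparks}
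Suppose that $A$ and $B$ are finite sets with at least two elements and that $C_2$ is a clone on $B$.
\begin{enumerate}
\item If $C_2$ has a near-unanimity operation, then $\Lat{\J_A,C_2}$ is finite.
\item For $\card{B} = 2$, the converse is also true.
\end{enumerate}
\end{theorem}

Sparks left open whether the converse holds for larger $B$.
For $A = B = \{0,1\}$, the finite lattices in question were described by Lehtonen~\cite{L-SM,L-nu}.
The result closest to ours is \cite[Theorem~6.1.1]{L-nu}, whose target is the clone $\MU$ of monotone idempotent $1$-separating functions of rank $k$, with $2 \leq k < \infty$.
It lists the $(\J_{\{0,1\}},\MU)$-clonoids as six families, indexed by ideals of the minorant-minor order and of five extensions of that order, together with $26$ further classes.
For other source clones, \cite[Subsection~7.3]{L-nu} gives a stability test for one of the six families.
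The number of clonoids is not estimated there, and the passage to arbitrary finite sets is posed as a problem.
The later papers \cite{L-disc,L-ess,L-lin} decide for all pairs of Boolean clones whether the clonoid lattice is finite, countably infinite, or uncountable.
They stay on the two-element set and do not classify the clonoids in the uncountable cases, which include the target $\mathsf{MU}^\infty_{01}$ with source $\J_{\{0,1\}}$.

In this paper we remove the restrictions on the source set, the source clone, and the rank from Lehtonen's theorem, and we count the clonoids.
Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:monoids} introduces our tools, \emph{hereditary monoids} of binary relations and the quasiorders they induce.
Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}): a list, without repetitions, of the $(C_1,\MU)$-clonoids and their inclusions, for every clone $C_1$ on a finite set and every $k \leq \infty$.
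In Section~\ref{sec:count} we deduce that, for $q = \card{A}$ and $2 \leq k < \infty$,
\[
\log_2 \card{\Lat{\J_A,\MU}} \sim \frac{1-2^{-q}}{k!} \binom{q^k}{\lfloor q^k/2 \rfloor}
\qquad \text{as } q^k \to \infty
\]
(Theorem~\ref{thm:count}).
In Section~\ref{sec:targets} the set $B$ is an arbitrary finite set as well.
We find the growth rate in $q$ of $\log_2\log_2 \card{\Lat{\J_A,C_2}}$ for every near-unanimity target (Theorem~\ref{thm:growth}), and we show that the converse of Theorem~\ref{thm:Sparks}(i) is false in general but true when $\card{A} \geq 2\card{B}^3$ (Theorem~\ref{thm:finite}).
Section~\ref{sec:final} records what remains open.


\section{Preliminaries}
\label{sec:prel}

\subsection{General}

Throughout, $A$ and $B$ are finite sets with at least two elements, and $[n] := \{1,\dots,n\}$.
An \emph{ideal} of a quasiordered set is a downward closed subset, possibly empty.
The upward closure of a subset $X$ is written ${\uparrow}X$.

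For $\vect{x} \in A^s$, $Q \subseteq A^s$, and $h \colon [r] \to [s]$, put $\vect{x}h := (x_{h(1)},\dots,x_{h(r)})$ and $Qh := \{\, \vect{x}h \mid \vect{x} \in Q \,\}$.
The set of constant tuples in $A^r$ is $\Delta_r$.
For binary relations $\rho$ and $\sigma$, the composite $\rho \circ \sigma$ consists of the pairs $(x,z)$ such that $(x,y) \in \rho$ and $(y,z) \in \sigma$ for some $y$.

\subsection{Minions, clones, clonoids}

Let $\mathcal{F}_{AB}$ be the set of all maps $A^n \to B$ with $n \geq 1$, and let $K^{(n)}$ be the set of $n$-ary members of a class $K$.
For classes $K$ and $L$, the class $KL$ consists of all functions $f(g_1,\dots,g_m)$ with $f \in K^{(m)}$ and $g_1,\dots,g_m \in L^{(n)}$, for any $m$ and $n$.
Thus a clone on $A$ is a class $C \subseteq \mathcal{F}_{AA}$ with $\J_A \subseteq C$ and $CC \subseteq C$, and a $(C_1,C_2)$-clonoid is a class $K \subseteq \mathcal{F}_{AB}$, possibly empty, with $KC_1 \subseteq K$ and $C_2K \subseteq K$.
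The members of $\{f\}\J_A$ are the \emph{minors} of $f$.
A nonempty clonoid has members of every arity.

Let $B = \{0,1\}$.
A \emph{true point} of $f$ is an element of $f^{-1}(1)$, and $\chi_T$ is the function whose set of true points is $T$.
The functions without true points form the class $\Zero$.
They are minors of one another, so a clonoid either includes $\Zero$ or is disjoint from it.

\begin{definition}
For $1 \leq k \leq \infty$, the clone $\U^k$ consists of the Boolean functions $\varphi$ such that any set of at most $k$ true points of $\varphi$ has a coordinate in which all its members equal $1$.
The clone $\MU$ consists of the monotone $\varphi \in \U^k$ with $\varphi(\vect{0}) = 0$ and $\varphi(\vect{1}) = 1$.
\end{definition}

The clone $\MU$ contains the conjunction.
For $2 \leq k < \infty$, it also contains the $(k+1)$-ary near-unanimity operation that is true when at least $k$ arguments are.

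\subsection{Invariant relations}

Let $C_1$ be a clone on $A$, and let $\Inv^{(r)} C_1$ be the set of \emph{nonempty} subsets of $A^r$ that are closed under the componentwise action of $C_1$.
For $\vect{a}_1,\dots,\vect{a}_r \in A^n$, put
\[
\rel{\vect{a}_1,\dots,\vect{a}_r} := \{\, (g(\vect{a}_1),\dots,g(\vect{a}_r)) \mid g \in C_1^{(n)} \,\}.
\]
This is the least invariant relation containing the columns of the matrix with rows $\vect{a}_1,\dots,\vect{a}_r$.
Every $P \in \Inv^{(r)} C_1$ has this form: use the tuples of $P$ as columns.
If $g = (g_1,\dots,g_m) \colon A^n \to A^m$ with $g_1,\dots,g_m \in C_1$, then
\begin{equation}
\label{eq:g}
\rel{g(\vect{a}_1),\dots,g(\vect{a}_r)} \subseteq \rel{\vect{a}_1,\dots,\vect{a}_r}.
\end{equation}

For $K \subseteq \mathcal{F}_{AB}$ and $P \subseteq A^r$, let $K(P) \subseteq B^r$ be the set of all tuples $f(\vect{p}_1,\dots,\vect{p}_m)$, computed componentwise, with $f \in K$ and $\vect{p}_1,\dots,\vect{p}_m \in P$.
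The following facts are standard in the Galois theory of \cite{Pippenger,CF}.

\begin{lemma}
\label{lem:image}
Let $K \subseteq \mathcal{F}_{AB}$ satisfy $KC_1 \subseteq K$.
\begin{enumerate}
\item If $P = \rel{\vect{a}_1,\dots,\vect{a}_r}$ with $\vect{a}_i \in A^n$, then
\[
K(P) = \{\, (f(\vect{a}_1),\dots,f(\vect{a}_r)) \mid f \in K^{(n)} \,\}.
\]
\item The map $P \mapsto K(P)$ preserves inclusion, $K(Ph) = K(P)h$, and $K(\rho \circ \sigma) \subseteq K(\rho) \circ K(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion $\supseteq$ holds because the columns of the matrix lie in $P$.
Conversely, if $f \in K$ and $\vect{p}_j = (g_j(\vect{a}_1),\dots,g_j(\vect{a}_r))$ with $g_j \in C_1$, then $f(\vect{p}_1,\dots,\vect{p}_m)$ is the tuple of values of $f(g_1,\dots,g_m) \in K$ at $\vect{a}_1,\dots,\vect{a}_r$.

(ii) The first two claims follow from the definition.
For the third, choose an intermediate element for each of the pairs to which $f$ is applied, and apply $f$ to these elements.
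\end{proof}


\section{Hereditary monoids and their quasiorders}
\label{sec:monoids}

In this section and the next, $C_1$ is any clone on $A$, $B = \{0,1\}$, and $1 \leq k \leq \infty$.
We write $\Rk$ for the union of the sets $\Inv^{(r)} C_1$ over the positive integers $r \leq k$.

\begin{definition}
A set $\M \subseteq \Inv^{(2)} C_1$ is a \emph{hereditary monoid} if $\Delta_2 \in \M$ and, for all $\rho,\sigma \in \M$, every $\tau \in \Inv^{(2)} C_1$ with $\tau \subseteq \rho \circ \sigma$ belongs to $\M$.
It is \emph{pointed} if $A \times X \in \M$ for some $X \in \Inv^{(1)} C_1$.
For $\vect{a},\vect{b} \in A^n$, we write $\vect{a} \preceq_\M \vect{b}$ if $\rel{\vect{a},\vect{b}} \in \M$.
\end{definition}

Thus $\M$ is closed under nonempty composites and nonempty invariant subrelations.
The least hereditary monoid, denoted by $\M_0$, consists of the nonempty invariant subrelations of $\Delta_2$, and $\preceq_{\M_0}$ is equality.

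\begin{lemma}
\label{lem:preceq}
The relation $\preceq_\M$ is a quasiorder on each $A^n$.
It is preserved by every map $g \colon A^n \to A^m$ whose components are in $C_1$.
\end{lemma}

\begin{proof}
Use $\rel{\vect{a},\vect{a}} \subseteq \Delta_2$, $\rel{\vect{a},\vect{c}} \subseteq \rel{\vect{a},\vect{b}} \circ \rel{\vect{b},\vect{c}}$, and \eqref{eq:g}.
\end{proof}

\begin{definition}
Let $P \in \Inv^{(r)} C_1$ and $Q \in \Inv^{(s)} C_1$.
We write $P \sqsubseteq_\M Q$ if there are $h \colon [r] \to [s]$ and $\rho_1,\dots,\rho_r \in \M$ such that
\[
\forall \vect{y} \in Q \;\; \exists \vect{x} \in P \;\; \forall i \in [r] \colon \quad (y_{h(i)},x_i) \in \rho_i .
\]
\end{definition}

This relation is reflexive.
It is also transitive: if $h,(\rho_i)$ witness $P \sqsubseteq_\M Q$ and $h',(\rho'_j)$ witness $Q \sqsubseteq_\M R$, then $i \mapsto h'(h(i))$ and the relations $\rho'_{h(i)} \circ \rho_i$ witness $P \sqsubseteq_\M R$.
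We abbreviate $\sqsubseteq_{\M_0}$ to $\sqsubseteq$, so that
\begin{equation}
\label{eq:basic}
P \sqsubseteq Q \iff Qh \subseteq P \text{ for some } h.
\end{equation}
Every $\sqsubseteq_\M$ extends $\sqsubseteq$.
In particular, $Q \subseteq P$ implies $P \sqsubseteq_\M Q$.

\begin{lemma}
\label{lem:points}
Let $P \in \Inv^{(r)} C_1$ and $Q = \rel{\vect{b}_1,\dots,\vect{b}_s}$ with $\vect{b}_j \in A^n$, and let $T := {\uparrow}\{\vect{b}_1,\dots,\vect{b}_s\}$ in $(A^n,\preceq_\M)$.
Then $P \sqsubseteq_\M Q$ if and only if $\rel{\vect{a}_1,\dots,\vect{a}_r} \subseteq P$ for some $\vect{a}_1,\dots,\vect{a}_r \in T$.
\end{lemma}

\begin{proof}
Let $h,(\rho_i)$ witness $P \sqsubseteq_\M Q$.
Replace each column $\vect{y}$ of the matrix with rows $\vect{b}_j$ by a tuple $\vect{x} \in P$ as in the definition, and let $\vect{a}_1,\dots,\vect{a}_r$ be the rows of the new matrix.
Then $\rel{\vect{a}_1,\dots,\vect{a}_r} \subseteq P$.
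Moreover, $\rel{\vect{b}_{h(i)},\vect{a}_i} \subseteq \rho_i$, so $\vect{a}_i \in T$.

Conversely, choose $h$ with $\vect{b}_{h(i)} \preceq_\M \vect{a}_i$, and put $\rho_i := \rel{\vect{b}_{h(i)},\vect{a}_i} \in \M$.
Each $\vect{y} \in Q$ equals $(g(\vect{b}_1),\dots,g(\vect{b}_s))$ for some $g \in C_1$, and we may take $\vect{x} := (g(\vect{a}_1),\dots,g(\vect{a}_r))$.
\end{proof}

\begin{definition}
\label{def:class}
Let $\M$ be a hereditary monoid and $\Theta$ an ideal of $(\Rk,\sqsubseteq_\M)$.
The class $\UMT$ consists of the functions $f \colon A^n \to \{0,1\}$, $n \geq 1$, such that
\begin{enumerate}[label={\upshape(\Alph*)}]
\item\label{c:mono} $\vect{a} \preceq_\M \vect{b}$ implies $f(\vect{a}) \leq f(\vect{b})$;
\item\label{c:true} $\rel{\vect{a}_1,\dots,\vect{a}_r} \in \Theta$ for all true points $\vect{a}_1,\dots,\vect{a}_r$ of $f$ with $1 \leq r \leq k$.
\end{enumerate}
The pair $(\M,\Theta)$ is \emph{admissible} if $\Theta$ contains every $X \in \Inv^{(1)} C_1$ with $X \times A \notin \M$.
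\end{definition}

The quasiorders $\sqsubseteq_\M$ and the classes $\UMT$ are modelled on the extended minorant-minor orders and the classes $\U^k_\Theta$ of \cite[Section~4]{L-nu}; see Example~\ref{ex:Boolean}.
The two conditions also reflect the known fact that the invariant relations of $\MU$ are conjunctions of implications, negative clauses of length at most $k$, and positive unit clauses (see \cite{CKZ}).


\section{Main result: $(C_1,\mathsf{MU}^k_{01})$-clonoids}
\label{sec:main}

\subsection{The $(C_1,\mathsf{MU}^k_{01})$-clonoids}

\begin{theorem}
\label{thm:main}
Let $C_1$ be a clone on a finite set $A$, and let $1 \leq k \leq \infty$.
The following is a complete list of the $(C_1,\MU)$-clonoids, and no clonoid occurs in it twice:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{t:a} $\UMT$, for each admissible pair $(\M,\Theta)$;
\item\label{t:b} $\UMT \setminus \Zero$, for each admissible pair $(\M,\Theta)$ with $\M$ pointed.
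\end{enumerate}
If $K$ and $K'$ arise from $(\M,\Theta)$ and $(\M',\Theta')$, then $K \subseteq K'$ if and only if $\M \supseteq \M'$, $\Theta \subseteq \Theta'$, and in addition $K$ is of type \ref{t:b} or $K'$ is of type \ref{t:a}.
\end{theorem}

\begin{remark}
There are finitely many hereditary monoids, and they do not depend on $k$.
Let $\mathbf{P}^k_\M$ be obtained from $(\Rk,\sqsubseteq_\M)$ by deleting the ideal generated by the unary relations $X$ with $X \times A \notin \M$.
The clonoids of type \ref{t:a} with monoid $\M$ form a copy of the whole ideal lattice of $\mathbf{P}^k_\M$.
If $\M$ is pointed, those of type \ref{t:b} form a second copy.
Negating all function values gives the corresponding theorem for the dual target $\mathsf{MW}^k_{01}$.
\end{remark}

We prove the theorem in three steps: the listed classes are clonoids, every clonoid is listed, and the pair $(\M,\Theta)$ can be recovered from the class.

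\subsection{The listed classes are clonoids}

\begin{proposition}
\label{prop:closed}
Let $\M$ be a hereditary monoid and $\Theta$ an ideal of $(\Rk,\sqsubseteq_\M)$.
\begin{enumerate}
\item The class $\UMT$ is a $(C_1,\MU)$-clonoid that includes $\Zero$.
If $\M = \M_0$, it is a $(C_1,\U^k)$-clonoid.
\item If $\M$ is pointed, then $\UMT \setminus \Zero$ is a $(C_1,\MU)$-clonoid.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The members of $\Zero$ satisfy \ref{c:mono} and \ref{c:true}.
Let $f \in \UMT$ be $m$-ary, and let $g \colon A^n \to A^m$ have components in $C_1$.
By Lemma~\ref{lem:preceq}, $f \circ g$ satisfies \ref{c:mono}.
If $\vect{a}_1,\dots,\vect{a}_r$ are true points of $f \circ g$ and $r \leq k$, then $\rel{g(\vect{a}_1),\dots,g(\vect{a}_r)} \in \Theta$.
Hence $\rel{\vect{a}_1,\dots,\vect{a}_r} \in \Theta$ by \eqref{eq:g} and \eqref{eq:basic}.

Next let $f = \varphi(f_1,\dots,f_m)$ with $\varphi \in \U^k$ and $f_1,\dots,f_m \in \UMT$.
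If $\vect{a}_1,\dots,\vect{a}_r$ are true points of $f$ and $r \leq k$, then the tuples $(f_1(\vect{a}_i),\dots,f_m(\vect{a}_i))$ are true points of $\varphi$.
Some $f_j$ is therefore true at all of $\vect{a}_1,\dots,\vect{a}_r$, and \ref{c:true} follows.
Condition \ref{c:mono} holds for $f$ if $\varphi$ is monotone, and it holds for every function if $\M = \M_0$.

(ii) Let $A \times X \in \M$.
Then $\vect{a} \preceq_\M \vect{x}$ for all $\vect{a} \in A^n$ and $\vect{x} \in X^n$.
Hence an $n$-ary member of $\UMT$ lies outside $\Zero$ exactly when it equals $1$ on $X^n$.
This property survives right composition with $C_1$ because $X$ is invariant, and left composition with $\varphi \in \MU$ because $\varphi(\vect{1}) = 1$.
\end{proof}

\subsection{Every clonoid is listed exactly once}

For a class $K \subseteq \mathcal{F}_{A\{0,1\}}$, define
\[
\M_K := \{\, \rho \in \Inv^{(2)} C_1 \mid (1,0) \notin K(\rho) \,\},
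\qquad
\Theta_K := \{\, P \in \Rk \mid \vect{1} \in K(P) \,\}.
\]
Neither set changes when $\Zero$ is added to or removed from $K$.

\begin{proposition}
\label{prop:pair}
Let $K$ be a $(C_1,\MU)$-clonoid.
\begin{enumerate}
\item The pair $(\M_K,\Theta_K)$ is admissible.
\item $K \cup \Zero = \U^k_{\M_K,\Theta_K}$.
\item If $K \cap \Zero = \emptyset$, then $\M_K$ is pointed.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\M := \M_K$ and $\Theta := \Theta_K$.

(i) A relation $\rho \in \Inv^{(2)} C_1$ is in $\M$ exactly when $K(\rho)$ is included in the order $\leq$ of $\{0,1\}$.
This order is reflexive and transitive, so $\M$ is a hereditary monoid by Lemma~\ref{lem:image}(ii).
By Lemma~\ref{lem:image}(i), for $\vect{a},\vect{b} \in A^n$,
\begin{equation}
\label{eq:order}
\vect{a} \preceq_\M \vect{b} \iff f(\vect{a}) \leq f(\vect{b}) \text{ for all } f \in K^{(n)}.
\end{equation}
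Let $P \in \Rk$ and $P \sqsubseteq_\M Q = \rel{\vect{b}_1,\dots,\vect{b}_s} \in \Theta$.
Some $f \in K$ is true at every $\vect{b}_j$.
By \eqref{eq:order}, it is true at the points $\vect{a}_1,\dots,\vect{a}_r$ supplied by Lemma~\ref{lem:points}, so $\vect{1} \in K(P)$.
Thus $\Theta$ is an ideal.
If $X \in \Inv^{(1)} C_1$ is not in $\Theta$, then every pair in $K(X \times A)$ has first entry $0$, so $X \times A \in \M$.

(ii) The inclusion $\subseteq$ follows from \eqref{eq:order} and the definition of $\Theta$.
For the converse, we use the interpolation argument of \cite[Section~5]{L-nu}.
Let $f \in \UMT \setminus \Zero$ be $n$-ary.
By \ref{c:true} and Lemma~\ref{lem:image}(i), any nonempty set of at most $k$ true points of $f$ consists of true points of a single member of $K^{(n)}$.
In particular, $K^{(n)} \neq \emptyset$.
List $K^{(n)}$ as $f_1,\dots,f_m$, and put $F := (f_1,\dots,f_m) \colon A^n \to \{0,1\}^m$.
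Let $\varphi(\vect{u}) = 1$ exactly when $F(\vect{a}) \leq \vect{u}$ for some true point $\vect{a}$ of $f$.

The function $\varphi$ is monotone, and $\varphi(\vect{1}) = 1$.
The property of true points just noted gives $\varphi \in \U^k$, and hence also $\varphi(\vect{0}) = 0$.
So $\varphi \in \MU$.
By \eqref{eq:order}, $\varphi(F(\vect{b})) = 1$ if and only if $\vect{a} \preceq_\M \vect{b}$ for some true point $\vect{a}$ of $f$.
By \ref{c:mono}, this is equivalent to $f(\vect{b}) = 1$.
Therefore $f = \varphi(f_1,\dots,f_m) \in K$.

(iii) If $K = \emptyset$, then $A \times A \in \M$.
Otherwise the conjunction of all unary members of $K$ belongs to $K$ and so has a true point $x$.
For $X := \rel{x}$, Lemma~\ref{lem:image}(i) gives $K(X) = \{1\}$.
Every pair in $K(A \times X)$ thus has second entry $1$, and $A \times X \in \M$.
\end{proof}

\begin{proposition}
\label{prop:recover}
Let $\M$ be a hereditary monoid, $\Theta$ an ideal of $(\Rk,\sqsubseteq_\M)$, and $K := \UMT$.
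Then $\Theta_K = \Theta$.
If $(\M,\Theta)$ is admissible, then also $\M_K = \M$.
\end{proposition}

\begin{proof}
Definition~\ref{def:class} and Lemma~\ref{lem:image}(i) give $\Theta_K \subseteq \Theta$ and $\M \subseteq \M_K$.

Let $Q = \rel{\vect{b}_1,\dots,\vect{b}_s} \in \Theta$, and let $T := {\uparrow}\{\vect{b}_1,\dots,\vect{b}_s\}$ with respect to $\preceq_\M$.
The function $\chi_T$ satisfies \ref{c:mono}.
It satisfies \ref{c:true} because $\rel{\vect{a}_1,\dots,\vect{a}_r} \sqsubseteq_\M Q$ for all $\vect{a}_1,\dots,\vect{a}_r \in T$, by Lemma~\ref{lem:points}.
Hence $\chi_T \in K$ and $Q \in \Theta_K$.

Now assume admissibility, and let $\rho = \rel{\vect{a},\vect{b}} \notin \M$.
Since $\rho \subseteq \rel{\vect{a}} \times A$, we have $\rel{\vect{a}} \times A \notin \M$, and so $\rel{\vect{a}} \in \Theta$.
By the previous paragraph, $\chi_{{\uparrow}\{\vect{a}\}} \in K$.
This function is $1$ at $\vect{a}$ and $0$ at $\vect{b}$, so $\rho \notin \M_K$.
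\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed classes are clonoids by Proposition~\ref{prop:closed}.
Every clonoid includes $\Zero$ or is disjoint from it, so the list is complete by Proposition~\ref{prop:pair}.
A listed class determines its pair by Proposition~\ref{prop:recover}, and it has type \ref{t:a} exactly when it includes $\Zero$.
The conditions for $K \subseteq K'$ are sufficient by Definition~\ref{def:class}.
They are necessary because $K \subseteq K'$ implies $\M_K \supseteq \M_{K'}$, $\Theta_K \subseteq \Theta_{K'}$, and $K \cap \Zero \subseteq K' \cap \Zero$.
\end{proof}

\subsection{Special case $A = \{0,1\}$}

Let $2 \leq k \leq \infty$.
The first example locates Lehtonen's list in Theorem~\ref{thm:main}, and the second treats a larger source clone.

\begin{example}
\label{ex:Boolean}
Let $C_1 = \J_A$.
Assign the relation $\rel{\vect{a}_1,\dots,\vect{a}_r}$ to the function with true points $\vect{a}_1,\dots,\vect{a}_r$.
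By \eqref{eq:basic}, this turns the minorant-minor order on nonzero functions into $\sqsubseteq$, and the classes $\U^k_{\M_0,\Theta}$ are the nonempty classes $\U^k_\Theta$ of \cite{L-nu}.

Let $(\M,\Theta)$ be admissible and $K = \UMT \neq \Zero$.
If $K$ contains the constant $1$, then $\Theta = \Rk$, so $K$ does not depend on $k$.
Such classes and their companions of type \ref{t:b} are the class of all Boolean functions and the $26$ further classes of \cite{L-nu}.

Otherwise no $f \in K$ has $f(\vect{0}) = f(\vect{1}) = 1$, and $A^2 \notin \M$.
If some member of $\M$ contains $(0,1)$, then $\{0\} \notin \Theta$, so the subsets of $\{0\} \times A$ impose nothing beyond \ref{c:true}.
The same holds with $0$ and $1$ interchanged.
A proper superset $\rho$ of $\neq$ is not in $\M$, since $\rho \circ \rho = A^2$.
Apart from subsets of $\Delta_2$, this leaves the relations $A \times \{1\}$, $A \times \{0\}$, $\leq$, $\geq$, and $\neq$.
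They account for the five families (b)--(f) of \cite[Theorem~6.1.1]{L-nu}, now also for $k = \infty$.
\end{example}

\begin{example}
Let $C_1 = \U^2$, the clone of functions preserving $\nu := A^2 \setminus \{(1,1)\}$.
Up to repeated coordinates, its nonempty invariant relations are the sets $I(G)$ of characteristic vectors of independent sets of graphs $G$, with loops allowed.
The binary ones are $\{(0,0)\}$, $\Delta_2$, $\{0\} \times A$, $A \times \{0\}$, $\nu$, and $A^2$.
Since $\nu \circ \nu = (A \times \{0\}) \circ (\{0\} \times A) = A^2$, the hereditary monoids are
\[
\M_0, \quad \M_1 := \M_0 \cup \{\{0\} \times A\}, \quad \M_2 := \M_0 \cup \{A \times \{0\}\}, \quad \Inv^{(2)} C_1 .
\]
The last two are pointed.
The relation $\{0\}$ is a greatest element for $\sqsubseteq$, and so is $I(G)$ whenever $G$ has a loop.
Hence $\M_0$ and $\M_2$ admit only $\Theta = \Rk$, while the full monoid admits $\emptyset$ and $\Rk$.
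These pairs and $(\M_1,\Rk)$ give eight clonoids.

If $H$ has no loops, then no coordinate of $I(H)$ is constantly $0$.
Hence $I(G) \sqsubseteq_{\M_1} I(H)$ if and only if $I(H)h \subseteq I(G)$ for some $h$, and this inclusion says that $h$ is a homomorphism $G \to H$.
The remaining $(\U^2,\MU)$-clonoids therefore correspond to the nonempty ideals of the homomorphism order of finite loopless graphs with at least one and at most $k$ vertices.
For $k = 2$ the total is ten, in agreement with \cite[Table~7.1]{L-nu}.
A related link between $\U^2$ and homomorphisms appears in the work of Lehtonen and Ne\v{s}et\v{r}il~\cite{LN}.
\end{example}


\section{The number of $(\mathsf{J}_A,\mathsf{MU}^k_{01})$-clonoids}
\label{sec:count}

\subsection{The asymptotic formula}

In this section $C_1 = \J_A$, so all relations are invariant.

\begin{theorem}
\label{thm:count}
Let $q = \card{A} \geq 2$, $2 \leq k < \infty$, and $N := q^k$.
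For every clone $C_2$ with $\MU \subseteq C_2 \subseteq \U^k$,
\[
\log_2 \card{\Lat{\J_A,C_2}}
= \Bigl( 1 - 2^{-q} + O\bigl(N^{-1/4} \log N\bigr) \Bigr) \frac{1}{k!} \binom{N}{\lfloor N/2 \rfloor},
\]
with an absolute implied constant.
In particular, for Boolean functions this logarithm is asymptotic to $\frac{3}{4 \cdot k!} \binom{2^k}{2^{k-1}}$ as $k \to \infty$.
\end{theorem}

We bound the number of $(\J_A,\U^k)$-clonoids from below by exhibiting an antichain, and the number of $(\J_A,\MU)$-clonoids from above by counting the pairs $(\M,\Theta)$.
We may assume that $N$ is large.
Call a quantity \emph{negligible} if it is $O(2^N e^{-c\sqrt{N}})$ for an absolute constant $c > 0$.
Since $k! \leq k^k = e^{O(\log^2 N)}$, negligible quantities are absorbed by the error term.

We use Hoeffding's inequality~\cite{Hoeffding}: a sum of $m$ independent $\{0,1\}$-valued random variables deviates from its mean by at least $\varepsilon m$ in a given direction with probability at most $e^{-2\varepsilon^2 m}$.
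Random subsets are chosen uniformly.
The symmetric group $S_k$ acts on subsets of $A^k$ by $P \mapsto P\pi$.

\subsection{The lower bound}

\begin{proposition}
\label{prop:antichain}
Up to a negligible quantity, $(\Rk,\sqsubseteq)$ has at least
$\frac{1-2^{-q}}{k!} \binom{N}{\lfloor N/2 \rfloor}$
pairwise incomparable elements.
\end{proposition}

\begin{proof}
Call $P \subseteq A^k$ \emph{generic} if the following hold for every noninjective $h \colon [k] \to [k]$, where $j$ is the size of the image of $h$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item if $j \leq k/2$, then $Ph = A^k h$;
\item if $j > k/2$, then $\card{P \cap A^k h} < \frac{5}{8} q^j < \card{Ph}$.
\end{enumerate}
The map $\vect{x} \mapsto \vect{x}h$ has $q^j$ nonempty fibres, each of size $q^{k-j}$.
For random $P$, the $q^j$ elements of $A^k h$ therefore lie in $Ph$ independently, each with probability $1 - 2^{-q^{k-j}} \geq 3/4$.
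In case (a) we have $q^{k-j} \geq \sqrt{N}$, so the condition fails with probability at most $N 2^{-\sqrt{N}}$.
In case (b) we have $q^j \geq \sqrt{N}$, so it fails with probability at most $2e^{-\sqrt{N}/32}$.
There are at most $k^k$ maps $h$, so the number of nongeneric sets is negligible.

Suppose that $P$ and $Q$ are generic, $\Delta_k \nsubseteq P$, and $Qh \subseteq P$.
If $h$ were noninjective, then (a) would give $\Delta_k \subseteq A^k h = Qh \subseteq P$, or (b) would give $\card{Qh} > \card{P \cap A^k h}$.
Both are impossible, so $h$ is a permutation.
If also $\card{P} = \card{Q}$, then $P = Qh$.

By \eqref{eq:basic}, generic sets of size $\lfloor N/2 \rfloor$ that do not include $\Delta_k$ are thus incomparable unless they lie in the same $S_k$-orbit.
Among all sets of this size, the proportion that include $\Delta_k$ is $\prod_{i=0}^{q-1} (\lfloor N/2 \rfloor - i)/(N - i) \leq 2^{-q}$.
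An orbit has at most $k!$ members, and the claim follows.
\end{proof}

\subsection{The upper bound}

\begin{lemma}
\label{lem:monoids}
The logarithm of the number of hereditary monoids is negligible.
\end{lemma}

\begin{proof}
For $k \geq 3$, the binary logarithm is at most $2^{q^2} \leq 2^{N^{2/3}}$.
Let $k = 2$, so $q = \sqrt{N}$.
For a random $\rho \subseteq A^2$ and fixed $a,c \in A$, the events $\{(a,b),(b,c)\} \subseteq \rho$ with $b \notin \{a,c\}$ are independent and have probability $1/4$.
Hence at most $q^2 (3/4)^{q-2} 2^N$ relations satisfy $\rho \circ \rho \neq A^2$, a negligible number.
Every hereditary monoid except the full one is a set of such relations.
\end{proof}

The count of ideals requires a version of Kleitman's theorem~\cite{Kleitman} on the number of antichains in a Boolean lattice, in which only $S_k$-invariant antichains are counted.
We follow the proof of that theorem by Balogh, Treglown, and Wagner~\cite{BTW}, which rests on the container method of Kleitman and Winston~\cite{KW}.
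The next lemma is a standard form of this method.

\begin{lemma}
\label{lem:container}
Let $\Gamma$ be a graph with $v$ vertices, and let $d \geq 1$.
Suppose that every induced subgraph in which all degrees are less than $d$ has at most $w$ vertices.
Then $\Gamma$ has at most $(ed)^{v/d} 2^w$ independent sets.
\end{lemma}

\begin{proof}
Order the vertices, and let $I$ be independent.
Start with $S = \emptyset$ and with $X$ the whole vertex set.
As long as some vertex of $X$ has at least $d$ neighbours in $X$, take the first such vertex $x$ and remove it from $X$.
If $x \in I$, also add $x$ to $S$ and remove its neighbours from $X$.
At the end, $\card{S} \leq v/d$, $\card{X} \leq w$, and $S \subseteq I \subseteq S \cup X$.
The run can be reconstructed from the final $S$, so $S$ determines $X$.
There are at most $\sum_{i \leq v/d} \binom{v}{i} \leq (ed)^{v/d}$ possible sets $S$.
\end{proof}

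Put $V := A^k \setminus \Delta_k$, $n := \card{V} = N - q \geq N/2$, and $W := \frac{1}{k!}\binom{n}{\lfloor n/2 \rfloor}$.
Let $\alpha$ be the number of $S_k$-invariant antichains in the power set of $V$.

\begin{proposition}
\label{prop:Kleitman}
$\log_2 \alpha \leq (1 + O(n^{-1/4} \log n))\, W$.
\end{proposition}

\begin{proof}
Call $F \subseteq V$ \emph{typical} if $\card{F}$ differs from $n/2$ by at most $n/100$ and $\card{F\pi \setminus F} > n/50$ for every nonidentity $\pi \in S_k$.
This property is $S_k$-invariant.

A nonidentity $\pi$ fixes at most $N/q$ tuples, so it moves at least $n/2$ elements of $V$.
From its cycles on $V$ we can pick at least $n/6$ disjoint pairs $(\vect{x},\vect{x}\pi)$.
For random $F$, the events ``$\vect{x} \in F$ and $\vect{x}\pi \notin F$'' for these pairs are independent and have probability $1/4$.
Each one that occurs contributes an element to $F\pi \setminus F$.
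So $\card{F\pi \setminus F} \leq n/50$ has probability at most $e^{-n/192}$.
Summing over $\pi$ and applying Hoeffding's inequality to $\card{F}$, we see that there are $O(2^n e^{-cn}) = O(W/n)$ atypical sets, where $c > 0$ is absolute.

Let $\Gamma$ be the graph whose vertices are the orbits of typical sets, two orbits being adjacent if a member of one is a proper subset of a member of the other.
Each such orbit has exactly $k!$ members, so $\Gamma$ has $v \leq 2^n/k! = O(\sqrt{n}\,W)$ vertices.
A typical set $F$ includes at most one member of each typical orbit.
Indeed, if $G$ is typical, $\pi$ is not the identity, and $G \cup G\pi \subseteq F$, then $\card{F} > \card{G} + n/50$, contrary to the bounds on the sizes.

Let $d := n^{3/4}$, let $X$ induce a subgraph of $\Gamma$ with all degrees less than $d$, and let $\mathcal{X}$ be the union of the orbits in $X$.
By the previous paragraph, each $F \in \mathcal{X}$ has fewer than $d$ proper subsets in $\mathcal{X}$.
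Take a uniformly random maximal chain in the power set of $V$.
It contains $F$ with probability at least $1/\binom{n}{\lfloor n/2 \rfloor}$.
Given that it does, it contains a specified nonempty proper subset of $F$ with probability at most $1/\card{F} \leq 3/n$.
So $F$ is the least member of $\mathcal{X}$ on the chain with probability at least $(1 - 3d/n)/\binom{n}{\lfloor n/2 \rfloor}$.
These events are disjoint for distinct $F$, whence
\[
\card{X} = \card{\mathcal{X}}/k! \leq W/(1 - 3n^{-1/4}).
\]

An invariant antichain is determined by its atypical members and an independent set of $\Gamma$.
Lemma~\ref{lem:container} now gives
\[
\log_2 \alpha \leq O(W/n) + \frac{v}{d} \log_2(ed) + \frac{W}{1 - 3n^{-1/4}}
\leq \bigl(1 + O(n^{-1/4} \log n)\bigr) W. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\iota$ be the number of ideals of $(\Rk,\sqsubseteq)$, and let $\eta$ be the number of hereditary monoids.
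Then
\[
\iota \leq \card{\Lat{\J_A,\U^k}} \leq \card{\Lat{\J_A,C_2}} \leq \card{\Lat{\J_A,\MU}} \leq 2\eta\iota .
\]
The first inequality follows from Propositions~\ref{prop:closed}(i) and \ref{prop:recover} with $\M = \M_0$.
The last follows from Theorem~\ref{thm:main}, because an ideal for $\sqsubseteq_\M$ is an ideal for $\sqsubseteq$.
By Lemma~\ref{lem:monoids}, it suffices to prove the formula for $\log_2 \iota$.
Distinct subsets of an antichain generate distinct ideals, so Proposition~\ref{prop:antichain} gives the lower bound.

If $P$ is $r$-ary and $h \colon [k] \to [r]$ is surjective, then $P \sqsubseteq Ph \sqsubseteq P$.
A nonempty ideal $\Theta$ is therefore determined by its $k$-ary members.
Taking a constant $h$ in \eqref{eq:basic}, we see that $\Theta$ contains every $k$-ary relation that includes $\Delta_k$.
So $\Theta$ is determined by the $2^q - 1$ families
\[
\{\, F \subseteq V \mid E \cup F \in \Theta \,\}, \qquad E \subsetneq \Delta_k .
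\]
Each of them is $S_k$-invariant and closed under supersets, and is thus determined by the invariant antichain of its minimal members.
Hence $\iota \leq 1 + \alpha^{2^q - 1}$.
Since $q \leq \sqrt{N}$, Stirling's formula gives
$2^q \binom{n}{\lfloor n/2 \rfloor} = (1 + O(N^{-1/2})) \binom{N}{\lfloor N/2 \rfloor}$,
and Proposition~\ref{prop:Kleitman} yields the upper bound.
\end{proof}


\section{Target clones on arbitrary finite sets}
\label{sec:targets}

We keep $C_1 = \J_A$ and $q = \card{A}$, and we let $C_2$ be a clone on any finite set $B$.
If $K$ is a $(\J_A,C_2)$-clonoid, then every $K(P)$ is invariant under $C_2$, by Lemma~\ref{lem:image}(i).
Conversely, for $P \subseteq A^r$ and $R \in \Inv^{(r)} C_2$, the functions $f$ with $\{f\}(P) \subseteq R$ form a $(\J_A,C_2)$-clonoid, denoted by $\operatorname{Pol}(P,R)$.

\subsection{Auxiliary results}

\begin{theorem}[{Baker, Pixley~\cite{BP}}]
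\label{thm:BP}
Let $d \geq 2$.
The clone $C_2$ has a $(d+1)$-ary near-unanimity operation if and only if every nonempty invariant relation $R$ of $C_2$ contains each tuple that agrees, on every set of at most $d$ coordinates, with some tuple of $R$.
\end{theorem}

\begin{definition}
Given $\vect{b},\vect{c} \in B^k$ and $I \subseteq [k]$, let $\vect{b}^I$ be obtained from $\vect{b}$ by replacing $b_i$ with $c_i$ for all $i \in I$.
A relation $R \subseteq B^k$ is \emph{essential} if there are $\vect{b} \notin R$ and $\vect{c}$ with $\vect{b}^{\{i\}} \in R$ for all $i \in [k]$.
It \emph{has a punctured cube} if there are $\vect{b} \notin R$ and $\vect{c}$ with $\vect{b}^I \in R$ for all nonempty $I \subseteq [k]$.
Put
\[
\lambda_k(C_2) := \max_{R,\mu} \sum_{\vect{x} \in R} \mu(x_1) \cdots \mu(x_k),
\]
where $R$ ranges over the members of $\Inv^{(k)} C_2$ that have a punctured cube and $\mu$ over the probability distributions on $B$.
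If there is no such $R$, put $\lambda_k(C_2) := 0$.
\end{definition}

A $k$-ary relation that is not essential can be recovered from its projections onto $k-1$ coordinates: it consists of all tuples compatible with them.

\begin{theorem}[{Zhuk~\cite[Lemma~2.4 and Corollary~3.6]{Zhuk}}]
\label{thm:Zhuk}
Suppose that $C_2$ has a near-unanimity operation and that $k \geq 3$.
Let $R \in \Inv^{(k)} C_2$ be essential, as witnessed by $\vect{b}$, and maximal among the invariant relations that omit $\vect{b}$.
Then $R$ has a punctured cube.
\end{theorem}

Under these hypotheses on $C_2$ and $k$, every essential $R \in \Inv^{(k)} C_2$ is included in an invariant relation with a punctured cube, namely in a maximal one that omits its witness $\vect{b}$.

\subsection{The growth rate}

\begin{theorem}
\label{thm:growth}
Fix a clone $C_2$ on a finite set that has a $(k+1)$-ary near-unanimity operation, where $k \geq 2$.
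Then, as $q = \card{A} \to \infty$,
\[
\log_2 \log_2 \card{\Lat{\J_A,C_2}} = \lambda_k(C_2)\, q^k + O(q^{k-1} + q \log q).
\]
If $k \geq 3$ and $C_2$ has no $k$-ary near-unanimity operation, then $\lambda_k(C_2) > 0$.
\end{theorem}

\begin{proof}
Write $\lambda := \lambda_k(C_2)$.
Implied constants may depend on $C_2$ and $k$.

\emph{Upper bound.}
Let $K$ be a nonempty clonoid.
By Theorem~\ref{thm:BP}, applied to $K^{(n)} \subseteq B^{A^n}$, and by Lemma~\ref{lem:image}(i), $K$ is determined by the relations $K(P)$ with $\emptyset \neq P \subseteq A^k$.
Choose $u \in K^{(1)}$, and let it act on tuples componentwise.
Let $\mathcal{P}_u$ be the family of all $P \subseteq A^k$ such that $P \subseteq u^{-1}(R)$ for some $R \in \Inv^{(k)} C_2$ with a punctured cube.
The distribution $\mu(b) := \card{u^{-1}(b)}/q$ shows that $\card{u^{-1}(R)} \leq \lambda q^k$ for these $R$.
Hence $\card{\mathcal{P}_u} = O(2^{\lambda q^k})$.

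Let $P \notin \mathcal{P}_u$ be nonempty.
Since $u(P) \subseteq K(P)$, no invariant relation with a punctured cube includes $K(P)$.
If $k \geq 3$, then $K(P)$ is not essential, by Theorem~\ref{thm:Zhuk}.
By Lemma~\ref{lem:image}(ii), it is then determined by the relations $K(P')$ with $P' \subseteq A^{k-1}$.

If $k = 2$, then the absence of a punctured cube in $R := K(P)$ means that $R \circ R^{-1} \circ R = R$.
By Lemma~\ref{lem:image}(ii), enlarging $P$ to $P \circ P^{-1} \circ P$ does not change $K(P)$.
Iterating, we reach a relation $P'$, depending only on $P$, with $K(P') = K(P)$ and $P' \circ (P')^{-1} \circ P' = P'$.
Such a $P'$ is a union of sets $X_i \times Y_i$ in which the $X_i$ are pairwise disjoint and so are the $Y_i$.
There are at most $(q+1)^{2q}$ relations of this kind.

In both cases, $K$ is determined by $u$ and by the values $K(P)$ on a family of $O(2^{\lambda q^k} + 2^{q^{k-1}} + (q+1)^{2q})$ relations that depends only on $u$.
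There are $\card{B}^q$ choices for $u$ and boundedly many for each value.
This gives the upper bound.

\emph{Lower bound.}
There are at least two clonoids, so we may assume that $\lambda > 0$.
Let $R$ and $\mu$ attain $\lambda$, and let $\vect{b},\vect{c}$ give a punctured cube of $R$.
Choose distinct $z_1,\dots,z_k \in A$, and put $\vect{z} := (z_1,\dots,z_k)$ and $A_0 := A \setminus \{z_1,\dots,z_k\}$.
Choose $u \colon A_0 \to B$ with $\card{u^{-1}(b)} = \mu(b) q + O(1)$ for all $b \in B$.
Then $E := u^{-1}(R) \subseteq A_0^k$ has $\lambda q^k + O(q^{k-1})$ elements.
Let $\mathcal{E}$ be the family of subsets of $E$ of size $\lfloor \card{E}/2 \rfloor$.

For $P \in \mathcal{E}$, form a matrix whose first column is $\vect{z}$ and whose other columns list $P$.
Let $\vect{r}_1,\dots,\vect{r}_k$ be its rows, and define
\[
f_P(\vect{x}) :=
\begin{cases}
u(x_1) & \text{if } x_1 \in A_0, \\
b_i & \text{if } \vect{x} = \vect{r}_i, \\
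c_i & \text{if } x_1 = z_i \text{ and } \vect{x} \neq \vect{r}_i .
\end{cases}
\]
Let $Q \in \mathcal{E}$, and apply $f_P$ to the rows of a matrix with columns in $Q \cup \{\vect{z}\}$.
If the first column is in $Q$, the result lies in $u(Q) \subseteq R$.
If the first column is $\vect{z}$, the result is $\vect{b}^I$, where $I$ is the set of $i$ for which the $i$-th row differs from $\vect{r}_i$.
We can have $I = \emptyset$ exactly when $P \subseteq Q$, that is, when $P = Q$.
Therefore $f_P \in \operatorname{Pol}(Q \cup \{\vect{z}\},R)$ if and only if $P \neq Q$.
Distinct subfamilies of these $\card{\mathcal{E}}$ clonoids thus have distinct intersections, and
\[
\log_2 \card{\Lat{\J_A,C_2}} \geq \card{\mathcal{E}} \geq 2^{\card{E}}/(\card{E}+1).
\]

\emph{Positivity.}
Suppose that $k \geq 3$ and that $C_2$ has no $k$-ary near-unanimity operation.
By Theorem~\ref{thm:BP} with $d = k-1$, there are an invariant relation $S$ and a tuple outside $S$ that agrees with a member of $S$ on any $k-1$ or fewer coordinates.
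By the same theorem with $d = k$, there are $k$ coordinates on which it agrees with no member of $S$.
The projection of $S$ onto them is essential.
By Theorem~\ref{thm:Zhuk}, some member of $\Inv^{(k)} C_2$ has a punctured cube, and the uniform distribution shows that $\lambda > 0$.
\end{proof}

\subsection{Finiteness of the clonoid lattice}

We finally ask whether the near-unanimity hypothesis is necessary for finiteness, as Sparks did after \cite[Theorem~1.3]{Sparks}.

\begin{theorem}
\label{thm:finite}
\leavevmode
\begin{enumerate}
\item If $\card{A} \geq 2\card{B}^3$ and $C_2$ is a clone on $B$, then $\Lat{\J_A,C_2}$ is finite if and only if $C_2$ has a near-unanimity operation.
\item For every finite $A$, there is a clone $C_2$ on a set of $2\card{A}+2$ elements such that $\Lat{\J_A,C_2}$ is finite and the only idempotent members of $C_2$ are the projections.
In particular, $C_2$ has no near-unanimity operation.
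\end{enumerate}
\end{theorem}

A variety has a \emph{cube term} if, for some $m \geq 2$ and free generators $x \neq y$ of a free algebra $\mathbf{F}$, the tuple $(x,\dots,x)$ lies in the subalgebra of $\mathbf{F}^m$ generated by the other tuples of $\{x,y\}^m$.
We need three known facts.
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{f:cube} A variety with a cube term is congruence modular, and if it is congruence distributive, it has a near-unanimity term (Berman et al.~\cite{BIMMVW}).
\item\label{f:CD} A variety is congruence distributive if its free algebra on three generators has a distributive congruence lattice (J\'onsson~\cite{Jonsson}).
\item\label{f:abelian} In a congruence modular variety, an algebra with a nondistributive congruence lattice has a quotient with a nonzero abelian congruence $\beta$.
The $\beta$-classes can be made into abelian groups so that every term operation, restricted to a product of $\beta$-classes, is a group homomorphism into a $\beta$-class plus a constant (see Freese and McKenzie~\cite{FM}).
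\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Sufficiency is Theorem~\ref{thm:Sparks}(i).
Assume that $C_2$ has no near-unanimity operation.
Let $\mathbf{B} := (B;C_2)$ and $Z := B^3$, and let $\mathbf{F} \leq \mathbf{B}^Z$ be the free algebra on three generators in the variety generated by $\mathbf{B}$.
By a clonoid \emph{into} an algebra we mean one whose source is $\J_{\{0,1\}}$ and whose target is the clone of term operations of that algebra.

We may assume that $Z \times \{0,1\} \subseteq A$.
For $f \colon A^n \to B$, define $\hat{f} \colon \{0,1\}^n \to B^Z$ by $\hat{f}(\vect{a})(z) := f((z,a_1),\dots,(z,a_n))$.
The map $f \mapsto \hat{f}$ is surjective, and it commutes with minors and with the operations of $C_2$.
So distinct clonoids into $\mathbf{B}^Z$ have distinct preimages in $\Lat{\J_A,C_2}$.
Likewise, distinct clonoids into a quotient of $\mathbf{F}$ pull back to distinct clonoids into $\mathbf{F}$, and these are clonoids into $\mathbf{B}^Z$.
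It therefore suffices to find infinitely many clonoids into $\mathbf{F}$ or into one of its quotients.
In each of the following cases we give clonoids $K_m$ and functions $f_m$, $m \geq 2$, with $f_m \notin K_m$ and $f_m \in K_\ell$ for all $\ell > m$.
The $K_m$ are then pairwise distinct.

\emph{Case 1: there is no cube term.}
Here we adapt the construction of \cite[Section~4]{Sparks}.
Let $x,y$ be two of the free generators of $\mathbf{F}$, and let $R_m \leq \mathbf{F}^m$ be generated by $\{x,y\}^m \setminus \{(x,\dots,x)\}$, so that $(x,\dots,x) \notin R_m$.
Let $P_m \subseteq \{0,1\}^m$ be the set of unit vectors, and put $K_m := \operatorname{Pol}(P_m,R_m)$.
Let $f_m$ be the $m$-ary function with value $x$ on $P_m$ and $y$ elsewhere.
The identity matrix shows that $f_m \notin K_m$.
For $\ell > m$, a matrix with $m$ columns from $P_\ell$ has a zero row, so $f_m \in K_\ell$.

\emph{Case 2: there is a cube term.}
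By \ref{f:cube} and \ref{f:CD}, the variety is congruence modular and the congruence lattice of $\mathbf{F}$ is not distributive.
Take a quotient $\mathbf{E}$ of $\mathbf{F}$ and a congruence $\beta$ as in \ref{f:abelian}.
Let $K_m$ consist of the functions $\{0,1\}^n \to E$ whose image lies in a single $\beta$-class and all of whose $m$-ary minors $g$ satisfy
\[
\sum_{\vect{a} \in \{0,1\}^m} (-1)^{a_1 + \dots + a_m} g(\vect{a}) = 0
\]
in the group on that class.
The class $K_m$ is closed under minors.
It is closed under term operations by \ref{f:abelian}, since the signs sum to zero.
Choose distinct $\beta$-related elements $s,t$, and let $f_m$ be the $m$-ary function with value $s$ at $\vect{1}$ and $t$ elsewhere.
For $g = f_m$ the sum is $\pm(s-t) \neq 0$, so $f_m \notin K_m$.
For $\ell > m$, every $\ell$-ary minor of $f_m$ has a fictitious argument, so the terms of its sum cancel in pairs and $f_m \in K_\ell$.

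(ii) Let $B := [q+1] \times \{0,1\}$ and $B_i := \{i\} \times \{0,1\}$.
Let $d(x_1,x_2,x_3)$ equal $x_1$ if $x_1 = x_2$ and $x_3$ otherwise; this is a near-unanimity operation on $B$.
Let $C_2$ be generated by the operations
\[
t_i(z,x_1,x_2,x_3) :=
\begin{cases}
(i,0) & \text{if } z \in B_i, \\
d(x_1,x_2,x_3) & \text{otherwise,}
\end{cases}
\qquad i \in [q+1].
\]
Each $B_j$ is invariant under $C_2$.
A member of $C_2$ other than a projection has the form $t_i(g_0,g_1,g_2,g_3)$ with $g_0,\dots,g_3 \in C_2$.
When all arguments equal $(i,1)$, the value of $g_0$ lies in $B_i$, so the result is $(i,0)$.
Such a member is thus not idempotent.

Let $K$ be a nonempty $(\J_A,C_2)$-clonoid, and let $u \in K^{(1)}$.
The image of $u$ has at most $q$ elements, so it misses some $B_i$.
For $f_1,f_2,f_3 \in K^{(n)}$, the function
\[
\vect{x} \mapsto t_i(u(x_1),f_1(\vect{x}),f_2(\vect{x}),f_3(\vect{x}))
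\]
belongs to $K$ and equals $d(f_1,f_2,f_3)$.
Every $(\J_A,C_2)$-clonoid is therefore also a clonoid whose target is the clone generated by $d$.
There are finitely many of those by Theorem~\ref{thm:Sparks}(i).
\end{proof}


\section{Final remarks}
\label{sec:final}

Like the theorem it extends, Theorem~\ref{thm:main} describes clonoids by order ideals.
Theorem~\ref{thm:count} shows that the number of these ideals is triply exponential in $k$ already for Boolean functions, so listing the clonoids one by one is feasible only for very small $k$.
Our estimate concerns the logarithm of this number, and an asymptotic formula for the number itself remains open.

For target clones on more than two elements, we have obtained a growth rate and a finiteness criterion, but no classification.
It would be interesting to know which values $\lambda_k(C_2)$ can take.
Finally, Theorem~\ref{thm:finite} shows that the least size of $A$ from which finiteness of $\Lat{\J_A,C_2}$ forces a near-unanimity operation lies, for even $\card{B} \geq 6$, between $\card{B}/2$ and $2\card{B}^3$.
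We do not know its order of magnitude.

\begin{thebibliography}{99}

\bibitem{AM} E. Aichinger, P. Mayr, Finitely generated equational classes, J. Pure Appl. Algebra 220 (2016) 2816--2827.

\bibitem{BP} K. A. Baker, A. F. Pixley, Polynomial interpolation and the Chinese Remainder Theorem for algebraic systems, Math. Z. 143 (1975) 165--174.

\bibitem{BTW} J. Balogh, A. Treglown, A. Z. Wagner, Applications of graph containers in the Boolean lattice, Random Structures Algorithms 49 (2016) 845--872.

\bibitem{BBKO} L. Barto, J. Bul\'{\i}n, A. Krokhin, J. Opr\v{s}al, Algebraic approach to promise constraint satisfaction, J. ACM 68 (2021) Art.~28.

\bibitem{BIMMVW} J. Berman, P. Idziak, P. Markovi\'c, R. McKenzie, M. Valeriote, R. Willard, Varieties with few subalgebras of powers, Trans. Amer. Math. Soc. 362 (2010) 1445--1473.

\bibitem{CF} M. Couceiro, S. Foldes, Function classes and relational constraints stable under compositions with clones, Discuss. Math. Gen. Algebra Appl. 29 (2009) 109--121.

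\bibitem{CKZ} N. Creignou, P. Kolaitis, B. Zanuttini, Structure identification of Boolean relations and plain bases for co-clones, J. Comput. System Sci. 74 (2008) 1103--1115.

\bibitem{FKR} S. Fioravanti, M. Kompatscher, B. Rossi, Clonoids over vector spaces, arXiv:2602.04034.

\bibitem{FM} R. Freese, R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{Jonsson} B. J\'onsson, Algebras whose congruence lattices are distributive, Math. Scand. 21 (1967) 110--121.

\bibitem{Kleitman} D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, Proc. Amer. Math. Soc. 21 (1969) 677--682.

\bibitem{KW} D. J. Kleitman, K. J. Winston, On the number of graphs without 4-cycles, Discrete Math. 41 (1982) 167--172.

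\bibitem{L-SM} E. Lehtonen, Majority-closed minions of Boolean functions, Algebra Universalis 85 (2024) Art.~6.

\bibitem{L-nu} E. Lehtonen, Near-unanimity-closed minions of Boolean functions, arXiv:2305.12904, version of 28 June 2024.

\bibitem{L-disc} E. Lehtonen, Clonoids of Boolean functions with a monotone or discriminator source clone, arXiv:2405.01164.

\bibitem{L-ess} E. Lehtonen, Clonoids of Boolean functions with essentially unary, linear, semilattice, or 0- or 1-separating source and target clones, arXiv:2412.01107.

\bibitem{L-lin} E. Lehtonen, Clonoids of Boolean functions with a linear source clone and a semilattice or 0- or 1-separating target clone, arXiv:2504.04481.

\bibitem{LN} E. Lehtonen, J. Ne\v{s}et\v{r}il, Minors of Boolean functions with respect to clique functions and hypergraph homomorphisms, European J. Combin. 31 (2010) 1981--1995.

\bibitem{MW} P. Mayr, P. Wynne, Clonoids between modules, Internat. J. Algebra Comput. 34 (2024) 543--570.

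\bibitem{Pippenger} N. Pippenger, Galois theory for minors of finite functions, Discrete Math. 254 (2002) 405--419.

\bibitem{Sparks} A. Sparks, On the number of clonoids, Algebra Universalis 80 (2019) Art.~53; arXiv:1810.12422.

\bibitem{Zhuk} D. N. Zhuk, Key (critical) relations preserved by a weak near-unanimity function, Algebra Universalis 77 (2017) 191--235; numbering as in arXiv:1501.04597.

\end{thebibliography}

\end{document}
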